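\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{TheoIntro}{Theorem}
\newtheorem*{Def*}{Definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}

\title{Unitarizable highest weight modules of sign-twisted quantum Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mfg$ be a symmetrizable Kac--Moody algebra and $0<q<1$. Inserting a sign at each node into the commutation relations of the compact form of $U_q(\mfg)$ gives a $*$-algebra $U_q^\epsilon(\mfg)$. We classify its unitarizable highest weight modules, for every $\mfg$ and every choice of signs. Equivalently, we find all real points at which the quantum Shapovalov form is positive semidefinite. The proof rests on a Weyl--Kac formula for the signature of this form.
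\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

A simple highest weight module of a symmetrizable Kac--Moody algebra $\mfg$ is unitarizable for the compact form precisely when its highest weight is dominant integral \cite{Gar78,KP84}. For other real forms of affine algebras, the classification is due to Jakobsen and Kac \cite{JK85}. The quantized algebra has further real structures, because the square of a Cartan generator can be real without being positive. We solve the classification problem for these structures.

Let $A=(a_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\mfg$. Let $\mfh^*$ be a real realization, with invariant form $(-,-)$ and linearly independent simple roots $\alpha_i$, where $(\alpha_i,\alpha_i)\in 2\Z_{>0}$. Fix $0<q<1$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

\begin{Def*}
For $\epsilon\in\{-1,0,1\}^I$, the $*$-algebra $U_q^\epsilon(\mfg)$ is generated by elements $K_\omega=K_\omega^*$ for $\omega\in\mfh^*$ and $E_i$, $F_i=E_i^*$ for $i\in I$. With $K_i=K_{\alpha_i}$, the relations are the quantum Serre relations and
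\[
K_0=1,\quad K_\omega K_{\omega'}=K_{\omega+\omega'},\quad K_\omega F_j=q^{-(\omega,\alpha_j)}F_jK_\omega,\quad
E_iF_j-F_jE_i=\delta_{ij}\frac{\epsilon_iK_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
For $\lambda\in\mfh^*$, we let $L^\epsilon(\lambda)$ be the simple module generated by a vector $v$ with $E_iv=0$ and $K_\omega v=q^{(\lambda,\omega)}v$. It is \emph{unitarizable} if it has a $*$-invariant inner product.
\end{Def*}

For finite-dimensional $\mfg$ these algebras were introduced, with rescaled generators, by De Commer \cite{DC13}, and they enter the quantization of compact symmetric spaces \cite{DCMa20}. The closest earlier result is that of De Commer and Moore \cite{DCMo24}, who classified the unitarizable $L^\epsilon(\lambda)$ in type $A$ by computing norms in a Gelfand--Tsetlin basis. We know of no earlier classification for infinite-dimensional $\mfg$ with some $\epsilon_i=-1$.

For $\gamma=\sum\gamma_i\alpha_i$ with $\gamma_i\in\Z_{\geq0}$, put $\epsilon(\gamma)=\prod\epsilon_i^{\gamma_i}$. Call a positive root $\beta$, and also $-\beta$, \emph{compact} if $\epsilon(\beta)=1$. The following is proven as Theorem \ref{TheoMain}.

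\begin{TheoIntro}\label{TheoA}
The module $L^\epsilon(\lambda)$ is unitarizable if and only if both of the following hold.
\begin{itemize}
\item[(R)] $\langle\lambda+\rho,\beta^\vee\rangle\in\Z_{>0}$ for every compact positive real root $\beta$.
\item[(I)] $2(\lambda+\rho,\beta)\geq(\beta,\beta)$ for every compact positive imaginary root $\beta$.
\end{itemize}
If $A$ is indecomposable, $\epsilon\in\{\pm1\}^I$ and some real root is compact, then \textup{(R)} implies \textup{(I)}.
\end{TheoIntro}

Let $W_\epsilon$ be the subgroup of the Weyl group $W$ generated by the reflections in compact real roots.

\begin{TheoIntro}\label{TheoB}
Let $\epsilon\in\{\pm1\}^I$. If \textup{(R)} holds and $\lambda+\rho$ lies in the interior of the Tits cone, then
\[
\ch L^\epsilon(\lambda)=\frac{\sum_{u\in W_\epsilon}\det(u)\,e^{u(\lambda+\rho)-\rho}}{\prod_{\beta>0}(1-e^{-\beta})^{\mult\beta}}.
\]
\end{TheoIntro}

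For example, take $\mfg=\widehat{\mathfrak{sl}}_2$ and put $n_i=\langle\lambda+\rho,\alpha_i^\vee\rangle$, so that the level is $k=n_0+n_1-2$. For $(\epsilon_0,\epsilon_1)=(-1,1)$, unitarity holds exactly when $k=m/2-2$ for an integer $m\geq 2$ and $n_1\in\{1,\ldots,m-1\}$. For odd $m$, the characters are those of admissible modules of Kac and Wakimoto \cite{KW88}. For $\epsilon=(-1,-1)$, unitarity holds exactly when $k\geq-2$.

We obtain these results by applying Kac's proof of the character formula \cite[\S10.4]{Kac90} to signature characters in the sense of Vogan and Wallach \cite{Vog84,Wal84}. The main difficulty is that the compact roots are not generated by compact simple roots. We overcome it by showing that reflection in a noncompact simple root preserves indices of inertia. The map that does this is a version of the dynamical Weyl group operator \cite{EV02}, constructed by interpolating powers of $F_i$ as in \cite{Mat00}. Continuation from large integral weights to other signs is also used in \cite{DCMo24}.

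Section \ref{SecForms} sets up the Shapovalov forms as a polynomial family. Section \ref{SecSign} bounds the support of the numerator of a signature character, and Section \ref{SecRefl} establishes its symmetries. Section \ref{SecAdapt} relates condition (R) to the Tits cone. The main theorems are proven in Section \ref{SecClass}.

We use the standard facts on roots from \cite[Chapters 3--6]{Kac90}. We write $Q^+=\sum\Z_{\geq0}\alpha_i$ for the positive part of the root lattice $Q$, and $\hgt$ for the height. We put $|\mu|^2=(\mu,\mu)$ and $\langle\mu,\beta^\vee\rangle=2(\mu,\beta)/(\beta,\beta)$, so $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The vector $\rho$ satisfies $\langle\rho,\alpha_i^\vee\rangle=1$, and $\Lambda$ always stands for $\lambda+\rho$. A vector $\mu$ is \emph{dominant} if all $(\mu,\alpha_i)\geq0$.

\section{The Shapovalov forms $S_y$}\label{SecForms}

\subsection{A polynomial model}

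To a pair $(\epsilon,\Lambda)$ we attach the point
\begin{equation}\label{Eqy}
y=y(\epsilon,\Lambda)\in\R^I,\qquad y_j=\epsilon_jq^{2(\Lambda,\alpha_j)}.
\end{equation}
Every point of $\R^I$ arises in this way.

Omit the Serre relations for a moment. The Verma module of highest weight $\lambda$ is then the complexification of the free real algebra on the $F_j$, graded by $Q^+$. The operators $\partial_j=(q_j^{-1}-q_j)K_jE_j$ act on it by $\partial_j1=0$ and
\begin{equation}\label{EqPartial}
\partial_j(F_ku)=q^{-(\alpha_j,\alpha_k)}F_k\partial_ju+\delta_{jk}\bigl(1-y_jq_j^{-2}q^{-2(\alpha_j,\gamma)}\bigr)u,\qquad \deg u=\gamma.
\end{equation}
Multiply the invariant form in degree $\gamma$ by the positive number $q^{(|\Lambda|^2-|\Lambda-\gamma|^2)/2}\prod_j(q_j^{-1}-q_j)^{\gamma_j}$. The result is the unique symmetric bilinear form $S_y$ with $S_y(1,1)=1$ which is \emph{contravariant}, meaning that
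\[
S_y(F_ju,v)=S_y(u,\partial_jv).
\]
It depends polynomially on $y$, and its radical is the largest proper graded submodule. Thus $L^\epsilon(\lambda)$ is unitarizable if and only if $S_y\geq0$.

Up to a positive factor in each degree, $S_0$ is Lusztig's form with parameter $q^{-1}$. Let $\ff$ be the quotient of the free algebra by the radical of $S_0$. We need the following facts from \cite[\S1.2, \S1.4]{Lus93}, whose proofs apply at our value of $q$. The radical is a two-sided ideal, it contains the Serre elements, and it is stable under reversal of words and under the two skew derivations ${}_jr$ and $r_j$.

By \eqref{EqPartial}, the operator $\partial_j$ is in each degree a linear combination of ${}_jr$ and $r_j$. Hence $\partial_j$ and $S_y$ descend to $\ff$ for all $y$. We write $M(y)$ for $\ff$ equipped with the operators $F_j,\partial_j$, and $L(y)$ for its quotient by the radical of $S_y$. All submodules are understood to be graded. By construction, $S_0$ is nondegenerate on $\ff$.

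\subsection{The Casimir operator}

For $\gamma\in Q^+$, define $y_\gamma\in\R^I$ and $c_y(\gamma)\in\R$ by
\[
(y_\gamma)_j=y_jq^{-2(\gamma,\alpha_j)},\qquad c_y(\gamma)=y^\gamma q^{-(\gamma,\gamma)},\qquad\text{where } y^\gamma=\prod_jy_j^{\gamma_j}.
\]
For $y$ as in \eqref{Eqy}, we have $y_\gamma=y(\epsilon,\Lambda-\gamma)$ and
\begin{equation}\label{Eqc}
c_y(\gamma)=\epsilon(\gamma)q^{|\Lambda|^2-|\Lambda-\gamma|^2},\qquad c_y(\gamma+\gamma')=c_y(\gamma)c_{y_\gamma}(\gamma').
\end{equation}

\begin{Lem}\label{LemCas}
There is a series $\Omega=1+\sum_{\nu\in Q^+\setminus\{0\}}\Omega_\nu$, independent of $y$, which acts on $M(y)_\gamma$ by the scalar $c_y(\gamma)$. Here $\Omega_\nu$ is a linear combination of products $F_{j_1}\cdots F_{j_r}\partial_{k_1}\cdots\partial_{k_r}$ in which both words have degree $\nu$.

In particular, if a subquotient of $M(y)$ has a nonzero vector of degree $\gamma$ killed by all $\partial_j$, then $c_y(\gamma)=1$.
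\end{Lem}

\begin{proof}
This is the quantum Casimir operator of \cite[6.1.1]{Lus93}, written in terms of the $\partial_j$. Its construction uses only the nondegeneracy of $S_0$ on $\ff$. When all $\epsilon_j=1$, the relation $\Omega F_j=F_jK_j^2\Omega$ gives the stated eigenvalue. The resulting identity is polynomial in $y$, so it holds on all of $\R^I$.
\end{proof}

\section{Signature characters}\label{SecSign}

\begin{Def}
Let $p_\gamma(y)$ and $n_\gamma(y)$ be the positive and negative indices of inertia of $S_y$ on $\ff_\gamma$. We define the formal series
\[
\chi_\pm(y)=\sum_{\gamma\in Q^+}\bigl(p_\gamma(y)\pm n_\gamma(y)\bigr)e^{-\gamma},\qquad D_\pm(y)=\frac{\chi_\pm(y)}{\chi_\pm(0)}.
\]
\end{Def}

All these series have constant term $1$. We have $e^\lambda\chi_+(y)=\ch L^\epsilon(\lambda)$, and $S_y\geq0$ if and only if $\chi_+(y)=\chi_-(y)$. The next lemma is the wall-crossing argument of \cite[\S3]{Vog84}.

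\begin{Lem}\label{LemWall}
Let $y\in\R^I$, and let $t$ tend to $1$ from a fixed side. There are $a_\gamma,b_\gamma\in\Z_{\geq0}$ such that, coefficientwise,
\begin{equation}\label{EqWall}
\lim_t\chi_\pm(ty)=\chi_\pm(y)+\sum_{\gamma\neq0,\ c_y(\gamma)=1}(a_\gamma\pm b_\gamma)\,e^{-\gamma}\chi_\pm(y_\gamma).
\end{equation}
\end{Lem}

\begin{proof}
Put $\tau=|t-1|$. Let $M^k\subseteq M(y)$ consist of the values at $t=1$ of polynomial families $v(t)$ with $S_{ty}(v(t),-)=O(\tau^k)$. This is the Jantzen filtration. It consists of submodules, and it is finite in each degree because $S_0$ is nondegenerate. The limit of $\tau^{-k}S_{ty}$ is a nondegenerate contravariant form on $M^k/M^{k+1}$. For small $\tau$, the indices of $S_{ty}$ in a given degree are the sums of the indices of these forms. The layer $k=0$ contributes $\chi_\pm(y)$.

Let $N$ be any other layer. Choose a homogeneous non-isotropic $v\in N$ whose degree $\gamma$ has minimal height. Then $\gamma\neq0$ and all $\partial_jv=0$, so $c_y(\gamma)=1$ by Lemma \ref{LemCas}. Put $N'=\ff v$ and $N_0=N'\cap N'^\perp$. The indices of $N$ enter $\chi_+$ and $\chi_-$ through the three pieces $N'/N_0$, $N'^\perp/N_0$ and a hyperbolic space of twice the dimension of $N_0$. The first piece is $L(y_\gamma)$, shifted by $\gamma$, with a nonzero multiple of its form. The hyperbolic piece adds $1$ to both $a_{\gamma'}$ and $b_{\gamma'}$ for each composition factor $L(y_{\gamma'})$ of $N_0$, and again $c_y(\gamma')=1$. Now repeat with $N'^\perp/N_0$. In any bounded range of heights the process stops.
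\end{proof}

\begin{Prop}\label{PropSupp}
If $e^{-\gamma}$ occurs in $D_+(y)$ or $D_-(y)$, then $c_y(\gamma)\geq1$.
\end{Prop}

\begin{proof}
We prove this for $\hgt\gamma\leq h$ and all $y$, by induction on $h$. Discard the terms of height larger than $h$. As $t$ runs through $[0,1]$, the series $D_\pm(ty)$ starts at $1$ and changes only at finitely many values $t_0\in(0,1]$.

Apply Lemma \ref{LemWall} to $t_0y$ and use the induction hypothesis. The change on either side of $t_0$ involves only terms $e^{-\gamma-\gamma'}$ with $c_{t_0y}(\gamma)=1$ and $c_{(t_0y)_\gamma}(\gamma')\geq1$. For such a term, \eqref{Eqc} gives
\[
c_y(\gamma+\gamma')=t_0^{-\hgt(\gamma+\gamma')}c_{t_0y}(\gamma+\gamma')\geq1.\qedhere
\]
\end{proof}

\section{Simple reflections}\label{SecRefl}

Fix $i\in I$, and abbreviate
\[
\alpha=\alpha_i,\quad s=s_i,\quad F=F_i,\quad \partial=\partial_i,\quad p=q_i,\quad Y=y_i,\quad [r]=\frac{p^{-2r}-1}{p^{-2}-1}.
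\]
Given a degree $\gamma$, we write $d=-\langle\gamma,\alpha^\vee\rangle$, so that $s\gamma=\gamma+d\alpha$. For $Y\neq0$, we define $sy\in\R^I$ by $(sy)_j=y_jY^{-a_{ij}}$.

\subsection{Rank one}

The operator $\partial$ depends only on $Y$. Let $H_\gamma(Y)$ be its kernel in $\ff_\gamma$. Induction on $r$ in \eqref{EqPartial} gives
\begin{equation}\label{EqRankOne}
\partial F^ru=[r]\,(1-Yp^{2d-2r})\,F^{r-1}u,\qquad u\in H_\gamma(Y).
\end{equation}

Let $Y\leq0$. The coefficients in \eqref{EqRankOne} are then positive. By induction on the height, $\partial F$ is invertible in each degree and
\begin{equation}\label{EqDecomp}
\ff_\gamma=\bigoplus_{r\geq0}F^rH_{\gamma-r\alpha}(Y).
\end{equation}
This sum is orthogonal, and $F^r$ multiplies the form on $H_{\gamma-r\alpha}(Y)$ by a positive number. The projection
\[
P_Y=1-F(\partial F)^{-1}\partial
\]
of $\ff_\gamma$ onto $H_\gamma(Y)$ is a rational function of $Y$, without poles in $Y\leq0$. We also see that left multiplication by $F$ is injective on $\ff$. By reversal of words, so is right multiplication.

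\begin{Lem}\label{LemInterp}
For each $\gamma\in Q^+$ there are an integer $N\geq\max(d,0)$ and a Laurent polynomial $C(\zeta)\in\zeta^d\operatorname{Hom}_\R(\ff_\gamma,\ff_{\gamma+N\alpha})[\zeta^{\pm2}]$ such that
\[
F^mu=\bigl(C(p^m)u\bigr)F^{m-N},\qquad u\in\ff_\gamma,\quad m\geq N.
\]
\end{Lem}

\begin{proof}
Let $\ell$ and $r$ denote left and right multiplication by $F$. For $j\neq i$ and $b=-a_{ij}$, the Serre relation reads $\prod_{k=0}^b(\ell-p^{b-2k}r)F_j=0$. Lagrange interpolation gives
\[
\ell^mF_j=\sum_{k=0}^bp^{m(b-2k)}L_k(\ell,r)\,r^{m-b}F_j,\qquad m\geq b,
\]
with real homogeneous polynomials $L_k$ of degree $b$ that do not depend on $m$. This is the assertion for $u=F_j$, and the case $u=F$ is trivial. For a monomial, move $F^m$ past one letter at a time. Finally, $N$ can always be increased.
\end{proof}

Suppose next that $Y=p^{2n}$ with $n\in\Z_{>0}$. Then all $\partial_j$ kill $F^n$, and $y_{n\alpha}=sy$. Hence
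\begin{equation}\label{EqEmb}
M(sy)\longrightarrow M(y),\qquad a\mapsto aF^n
\end{equation}
is an injective module map into the radical of $S_y$. By Lemma \ref{LemInterp}, $F$ is locally nilpotent on $M(y)/\ff F^n$, and therefore on $L(y)$.

\subsection{Invariance of inertia}

\begin{Prop}\label{PropInertia}
Let $Y<0$. Then $S_y$ on $H_\gamma(Y)$ and $S_{sy}$ on $H_{s\gamma}(Y^{-1})$ have the same positive and negative indices. Here spaces of degree outside $Q^+$ are zero.
\end{Prop}

\begin{proof}
Fix $\gamma\in Q^+$ and the coordinates $y_j$ with $j\neq i$, and let $Y$ vary. We first work at the points $Y=p^{2n}$, with $n$ so large that $P_Y$ is defined on $\ff_\gamma$ and $m=n+d\geq\max(N,1)$.

Let $u\in\ff_\gamma$. In $M(y)/\ff F^n$, the image of $P_Yu$ is killed by $\partial$ and by a power of $F$. The coefficient in \eqref{EqRankOne} vanishes only for $r=m$, so $F^mP_Yu\in\ff F^n$. Using Lemma \ref{LemInterp} and cancelling $F^{m-N}$ on the right, we get
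\[
C(\zeta p^d)P_{\zeta^2}u\in\ff_{s\gamma}F^{N-d}
\]
for $\zeta=p^n$. By rationality this holds for all $\zeta$. We can thus define a real rational function $T(Y)\colon\ff_\gamma\to\ff_{s\gamma}$ by
\[
\zeta^d\bigl(T(\zeta^2)u\bigr)F^{N-d}=C(\zeta p^d)P_{\zeta^2}u.
\]
It has no poles in $Y<0$, and at $Y=p^{2n}$ it satisfies
\begin{equation}\label{EqT}
F^mP_Yu=p^{nd}\bigl(T(Y)u\bigr)F^n.
\end{equation}
The left side of \eqref{EqT} is killed by $\partial$. By \eqref{EqEmb}, $T(Y)$ takes values in $H_{s\gamma}(Y^{-1})$ at these points, and hence identically in $Y$.

We now compare the forms at $Y=p^{2n}$. Replace $Y$ by $tY$, and let $\dot S$ be the derivative of the form at $t=1$. Differentiating the contravariance relation shows that $\dot S$ is contravariant on the radical of $S_y$. Put
\[
\kappa_m(t)=\prod_{r=1}^m[r](1-tp^{2m-2r}),\qquad\text{so that}\qquad \kappa_m(1)=0,\quad \kappa_m'(1)=-\prod_{r=1}^m[r]\prod_{r=1}^{m-1}(1-p^{2r}).
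\]
By \eqref{EqRankOne}, the squared norm of $F^n$ is $\kappa_n(t)$. Uniqueness of the contravariant form on $M(sy)$ therefore gives
\[
\dot S(aF^n,bF^n)=\kappa_n'(1)\,S_{sy}(a,b).
\]
Also by \eqref{EqRankOne}, $F^m$ multiplies the form on $H_\gamma(tY)$ by $\kappa_m(t)$. Apply this to $P_{tY}u$ and $P_{tY}v$ and differentiate. Since $F^mP_Yu$ and $F^mP_Yv$ lie in the radical, we obtain
\[
\dot S(F^mP_Yu,F^mP_Yv)=\kappa_m'(1)\,S_y(P_Yu,P_Yv).
\]
Combining the last two formulas with \eqref{EqT} yields
\begin{equation}\label{EqIsom}
S_{sy}\bigl(T(Y)u,T(Y)v\bigr)=\Bigl(\prod_{r=1}^d\frac{(p^{-2r}-Y)(1-Yp^{2r-2})}{Y^2(p^{-2}-1)}\Bigr)S_y(P_Yu,P_Yv).
\end{equation}
For $d<0$, the product means the inverse of the product over $d<r\leq0$.

Both sides of \eqref{EqIsom} are rational in $Y$, so the identity holds for $Y<0$ as well. There every factor in the product is positive. Hence each index of $S_y$ on $H_\gamma(Y)$ is at most the corresponding index of $S_{sy}$ on $H_{s\gamma}(Y^{-1})$. Exchanging $(y,\gamma)$ and $(sy,s\gamma)$ gives equality.
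\end{proof}

By \eqref{EqDecomp}, the coefficient of $e^{-\gamma}$ in $(1-e^{-\alpha})\chi_\pm(y)$ is the sum, respectively the difference, of the two indices on $H_\gamma(Y)$. The proposition thus says that
\begin{equation}\label{EqReflChi}
s\bigl((1-e^{-\alpha})\chi_\pm(y)\bigr)=(1-e^{-\alpha})\chi_\pm(sy),\qquad Y<0.
\end{equation}

\begin{Cor}\label{CorDen}
The series $(1-e^{-\alpha})\chi_\pm(0)$ are $s$-invariant.
\end{Cor}

\begin{proof}
Take $y_i=-1$ and $y_j=0$ for $j\neq i$, so that $sy=y$. By Proposition \ref{PropSupp}, $D_\pm(y)$ is a series in $e^{-\alpha}$ alone. Both $S_y$ and $S_0$ are positive on every $F^r$, so $D_\pm(y)=1$. Now use \eqref{EqReflChi}.
\end{proof}

\subsection{Symmetries of the numerator}

From here until Section \ref{SecProofs} we assume $\epsilon\in\{\pm1\}^I$. Then $\epsilon$ is a character of $Q$, and $W$ acts on such characters. We have $s\,y(\epsilon,\Lambda)=y(s\epsilon,s\Lambda)$, and $W_\epsilon$ fixes $\epsilon$. Define integers $d^\pm_{\epsilon,\Lambda}(\mu)$ by
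\[
e^\Lambda D_\pm\bigl(y(\epsilon,\Lambda)\bigr)=\sum_\mu d^\pm_{\epsilon,\Lambda}(\mu)\,e^\mu.
\]

\begin{Prop}\label{PropRules}
\begin{enumerate}
\item We have $d^\pm_{\epsilon,\Lambda}(\Lambda)=1$. If $d^\pm_{\epsilon,\Lambda}(\mu)\neq0$, then $\Lambda-\mu\in Q^+$ and $|\mu|^2\geq|\Lambda|^2$.
\item If $\epsilon_i=-1$, then $d^\pm_{\epsilon,\Lambda}(\mu)=d^\pm_{s_i\epsilon,s_i\Lambda}(s_i\mu)$.
\item If $\epsilon_i=1$ and $\langle\Lambda,\alpha_i^\vee\rangle\in\Z_{>0}$, then $d^\pm_{\epsilon,\Lambda}(\mu)=-d^\pm_{\epsilon,\Lambda}(s_i\mu)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Item (1) follows from Proposition \ref{PropSupp} and \eqref{Eqc}.

The series in Corollary \ref{CorDen} lie in the completed algebra of the monoid $Q^+\cap sQ^+$, on which $s$ acts by automorphisms. So their inverses are $s$-invariant too, and (2) follows from \eqref{EqReflChi}.

In case (3), the operators $F$ and $\partial$ are locally nilpotent on $L(y)$. By complete reducibility for $U_p(\mathfrak{sl}_2)$, the space $L(y)$ is the orthogonal sum of the spaces $F^r(L(y)_\gamma\cap\ker\partial)$ with $0\leq r<\langle\Lambda-\gamma,\alpha^\vee\rangle$. In this range, $F^r$ multiplies the form by a positive number, by \eqref{EqRankOne}. Hence $e^\Lambda(1-e^{-\alpha})\chi_\pm(y)$ is a sum of multiples of $e^{\Lambda-\gamma}-e^{s(\Lambda-\gamma)}$, which gives (3).
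\end{proof}

\section{Adapted weights}\label{SecAdapt}

\subsection{Necessity of the integrality condition}

\begin{Def}
We call $(\epsilon,\Lambda)$ \emph{unitary} if $S_{y(\epsilon,\Lambda)}\geq0$, and \emph{adapted} if \textup{(R)} holds. A \emph{move} replaces $(\epsilon,\Lambda)$ by $(s_i\epsilon,s_i\Lambda)$, for some $i$ with $\epsilon_i=-1$.
\end{Def}

Moves preserve unitarity by \eqref{EqReflChi}. They preserve adaptedness because $s_i$ permutes the positive roots other than $\alpha_i$.

\begin{Prop}\label{PropNec}
Every unitary pair is adapted.
\end{Prop}

\begin{proof}
We use induction on the height of the compact positive real root $\beta$, for all unitary pairs at once. If $\beta=\alpha_i$, then $y_i>0$, and \eqref{EqRankOne} shows that all products $\prod_{r=1}^m(1-y_iq_i^{-2r})$ are nonnegative. One factor must then vanish, which says that $\langle\Lambda,\alpha_i^\vee\rangle\in\Z_{>0}$.

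Otherwise, choose $i$ with $\langle\alpha_i,\beta^\vee\rangle>0$. The root $\beta'=s_i\beta$ is positive and of smaller height. If $\epsilon_i=-1$, apply the induction hypothesis to $\beta'$ and $(s_i\epsilon,s_i\Lambda)$. If $\epsilon_i=1$, then $\beta'$ and $\alpha_i$ are both compact, and $\beta^\vee=\beta'^\vee+\langle\alpha_i,\beta^\vee\rangle\alpha_i^\vee$.
\end{proof}

\subsection{Reduction to the dominant chamber}

For $A$ indecomposable of indefinite type, consider the vectors $\delta=\sum\delta_i\alpha_i$ with $\delta_i>0$ and $(\delta,\alpha_i)<0$ for all $i$. They form a nonempty open cone, whose lattice points are imaginary roots \cite[Theorem 4.3, Lemma 5.3]{Kac90}. In particular, the imaginary roots span $\R Q$.

\begin{Lem}\label{LemIndef}
Let $A$ be indecomposable of indefinite type, and assume that some real root is compact. Let $\varphi$ be a linear functional on $\R Q$ which is nonnegative on the compact positive real roots. Then $\varphi$ is nonnegative on all positive imaginary roots. In particular, the compact real roots span $\R Q$.
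\end{Lem}

\begin{proof}
\emph{Step 1.} Suppose that a functional $\psi$ is bounded below on the positive real roots. For $t>0$, the functional $\psi+t(\rho,-)$ is negative on only finitely many of them, so it is $W$-conjugate to a dominant functional. As $W$ permutes the positive imaginary roots, letting $t\to0$ shows that $\psi\geq0$ on these. It follows that a functional which is bounded on all real roots is zero.

\emph{Step 2.} Let $V$ be the span of the compact real roots. We show that $V^\perp$ contains no real root. Suppose that it contains $\beta$, and let $\Phi$ be the set of real roots outside $V^\perp$.

Let $\gamma$ be a real root with $\langle\beta,\gamma^\vee\rangle\langle\gamma,\beta^\vee\rangle>4$. Some positive power $g$ of $s_\beta s_\gamma$ fixes $\epsilon$, and hence preserves $V^\perp$. In the plane spanned by $\beta$ and $\gamma$, the eigenvectors of $g$ are isotropic. So $\beta$ and $g\beta$ span this plane, and $\gamma\in V^\perp$. We conclude that $(\beta,-)$ is bounded on $\Phi$.

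The set $\Phi$ is nonempty, and it is stable under reflections in the real roots of $V^\perp$. Its span is therefore $W$-stable, and equals $\R Q$ because $A$ is indecomposable. For a real root $\gamma\in V^\perp$, we can thus choose $\gamma_1\in\Phi$ with $\langle\gamma_1,\gamma^\vee\rangle\neq0$. Then $\gamma_1-s_\gamma\gamma_1$ is a nonzero integer multiple of $\gamma$ and a difference of two elements of $\Phi$. So $(\beta,-)$ is bounded on all real roots, contrary to Step 1.

\emph{Step 3.} Choose a finite set $B=-B$ of real roots which contains, for each $\epsilon'\in W\epsilon$, enough $\epsilon'$-compact roots to span all $\epsilon'$-compact real roots. Let $\beta$ be a positive real root. Step 2, applied to $s_\beta\epsilon$, provides an $s_\beta\epsilon$-compact $\gamma\in B$ with $k=-\langle\gamma,\beta^\vee\rangle\geq1$. The root $s_\beta\gamma=\gamma+k\beta$ is $\epsilon$-compact, and it is positive once $\hgt\beta$ is large. Then $\varphi(\beta)\geq-|\varphi(\gamma)|$, so Step 1 applies to $\varphi$.

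For the last assertion, apply the result to $\pm\varphi$, where $\varphi$ vanishes on $V$.
\end{proof}

\begin{Prop}\label{PropTits}
Let $A$ be indecomposable, and assume that some real root is compact. If $(\epsilon,\Lambda)$ is adapted, then finitely many moves make $\Lambda$ dominant. In particular, \textup{(I)} holds.
\end{Prop}

\begin{proof}
If $(\Lambda,\alpha_i)<0$, then $\epsilon_i=-1$ by adaptedness, and we make the move at $i$. This lowers by one the number of positive real roots on which $\Lambda$ is negative. So the process ends whenever that number is finite, which settles the finite type.

In affine type, let $\delta$ be the null root and $\beta$ a compact real root. For large $m$, both $6m\delta\pm\beta$ are compact positive real roots. Hence $(\Lambda,\delta)>0$, and the above number is again finite.

In indefinite type, fix an imaginary root $\delta$ in the open cone described before Lemma \ref{LemIndef}. By that lemma, $(\Lambda,Q)\subseteq M^{-1}\Z$ for some integer $M>0$, and $(\Lambda',\delta)\geq0$ for every $\Lambda'\in W\Lambda$. Each of our moves strictly lowers $(\Lambda',\delta)\in M^{-1}\Z$, so the process ends.

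Finally, a $W$-conjugate of a dominant vector is nonnegative on positive imaginary roots. This gives (I).
\end{proof}

\section{Classification of the unitarizable modules}\label{SecClass}

\subsection{A Weyl--Kac formula for the signature}

\begin{Lem}\label{LemTransport}
Let $(\epsilon,\Lambda)$ be adapted and $w\in W$. There is $u\in W_\epsilon$ such that $(w\epsilon,wu\Lambda)$ is adapted and
\[
d^\pm_{\epsilon,\Lambda}(\mu)=\det(u)\,d^\pm_{w\epsilon,wu\Lambda}(w\mu)\qquad\text{for all }\mu.
\]
\end{Lem}

\begin{proof}
We use induction on the length, passing from $w$ to $s_iw$. If $(w\epsilon)_i=-1$, keep $u$ and use Proposition \ref{PropRules}(2). Otherwise $s_iw\epsilon=w\epsilon$. Then replace $u$ by $s_{w^{-1}\alpha_i}u$ and use Proposition \ref{PropRules}(3).
\end{proof}

\begin{Theorem}\label{TheoDom}
Let $(\epsilon,\Lambda)$ be adapted with $\Lambda$ dominant, and put $J=\{j\in I\mid(\Lambda,\alpha_j)=0\}$. Then $(\epsilon,\Lambda)$ is unitary. If the submatrix $A_J$ is empty or of finite type, then moreover
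\begin{equation}\label{EqNum}
e^\Lambda D_\pm\bigl(y(\epsilon,\Lambda)\bigr)=\sum_{u\in W_\epsilon}\det(u)\,e^{u\Lambda}.
\end{equation}
\end{Theorem}

\begin{proof}
Applying a reduced word for $v\in W$ to $\Lambda$, one letter at a time, shows two things. First, the coordinates of $\Lambda-v\Lambda$ lie in the additive monoid generated by the numbers $\langle\Lambda,\alpha_j^\vee\rangle\geq0$. Second, if $\Lambda-v\Lambda$ is supported on $J$, then it is zero.

Let $\mu$ be such that $d^+_{\epsilon,\Lambda}(\mu)$ or $d^-_{\epsilon,\Lambda}(\mu)$ is nonzero. For $w\in W$ and $u$ as in Lemma \ref{LemTransport}, Proposition \ref{PropRules}(1) gives
\[
\eta:=\Lambda-w\mu\in(\Lambda-wu\Lambda)+Q^+.
\]
So $\eta$ has nonnegative coordinates, and its height takes only finitely many values below any bound. Choose $w$ for which this height is minimal. Then $w\mu$ is dominant, and
\[
0\geq|\Lambda|^2-|\mu|^2=(\Lambda,\eta)+(w\mu,\eta).
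\]
Both terms on the right are nonnegative, so both vanish. Hence $\eta$ is supported on $J$ and $(\eta,\eta)=0$. It follows that $wu\Lambda=\Lambda$, that $(w\epsilon,\Lambda)$ is adapted, and that
\begin{equation}\label{EqRed}
d^\pm_{\epsilon,\Lambda}(\mu)=\det(u)\,d^\pm_{w\epsilon,\Lambda}(\Lambda-\eta).
\end{equation}

Assume first that $A_J$ is empty or of finite type. Then $\eta=0$, so $\mu\in W_\epsilon\Lambda$. To find the coefficient at $\mu=u_0\Lambda$ for $u_0\in W_\epsilon$, use Lemma \ref{LemTransport} with $w=u_0^{-1}$. Both $(\epsilon,\Lambda)$ and $(\epsilon,u_0^{-1}u\Lambda)$ are adapted, so $u_0^{-1}u$ preserves the set of compact positive real roots. These form a positive system for the Coxeter group $W_\epsilon$ \cite{Dye90}, whence $u=u_0$. The coefficient is thus $\det(u_0)$, which proves \eqref{EqNum}.

Apply \eqref{EqNum} to $\epsilon=1$ and $\Lambda=\rho$. Here $L(y)$ is one-dimensional, so $\chi_\pm(y)=1$. With the denominator identity of $\mfg$, we obtain
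\begin{equation}\label{EqDen}
\chi_+(0)=\chi_-(0)=\prod_{\beta>0}(1-e^{-\beta})^{-\mult\beta}.
\end{equation}
Consequently, a pair is unitary if and only if $d^+=d^-$. This proves the theorem when $A_J$ is empty or of finite type.

Now let $J$ be arbitrary. The right side of \eqref{EqRed} is computed in the subalgebra generated by the $F_j$ with $j\in J$. It is therefore a coefficient for the matrix $A_J$ and the pair $(\epsilon',0)$, where $\epsilon'=(w\epsilon)|_J$. No real root of $A_J$ is $\epsilon'$-compact, because $(w\epsilon,\Lambda)$ is adapted. So for $t>0$ the pair $(\epsilon',t\rho_J)$ is adapted for $A_J$, and it is unitary by the case already treated. Letting $t\to0$ shows that $(\epsilon',0)$ is unitary. By \eqref{EqRed}, we get $d^+_{\epsilon,\Lambda}=d^-_{\epsilon,\Lambda}$.
\end{proof}

\subsection{The case without compact real roots}

Assume that no real root is compact. This happens exactly when all $\epsilon_i=-1$ and all $a_{ij}$ are even.

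In this case we use the quantum Kac--Kazhdan determinant \cite[4.1.16]{Jos95}, which in our normalization reads
\begin{equation}\label{EqDet}
\frac{\det(S_y|_{\ff_\gamma})}{\det(S_0|_{\ff_\gamma})}=\prod_{\beta>0}\prod_{n\geq1}\bigl(1-y^\beta q^{-n(\beta,\beta)}\bigr)^{\mult(\beta)\dim\ff_{\gamma-n\beta}}.
\end{equation}
The reference treats $q$ as an indeterminate. By \eqref{EqDen}, our $\ff_\gamma$ has the generic dimension. A monomial basis of $\ff_\gamma$ is therefore also a generic basis, and the formula specializes. Note that $S_0$ is positive definite, again by \eqref{EqDen}.

\begin{Prop}\label{PropExc}
If no real root is compact, then $(\epsilon,\Lambda)$ is unitary if and only if \textup{(I)} holds.
\end{Prop}

\begin{proof}
Condition (I) says that $c_y(\beta)\leq1$ for all positive imaginary roots $\beta$. Since $y^\beta<0$ for real $\beta$, formula \eqref{EqDet} and continuity give the following.
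\begin{itemize}
\item[$(*)$] If $c_y(\beta)\leq1$ for all positive imaginary roots of height less than $h$, then in heights less than $h$ we have $S_{ty}>0$ for $0\leq t<1$, and $S_y\geq0$.
\end{itemize}
This proves that (I) is sufficient.

Conversely, let $\beta$ be a positive imaginary root of minimal height $h$ with $c_y(\beta)>1$. By \eqref{EqDet}, the form $S_{ty}$ on $\ff_\beta$ is degenerate at exactly one $t_0\in[0,1)$, given by $c_{t_0y}(\beta)=1$.

Let $v(t)\in\ff_\beta$ be a polynomial family with $S_{ty}(v(t),-)=O((t-t_0)^2)$. The forms in lower heights are nondegenerate at $t_0$, so all $\partial_jv(t)$ are $O((t-t_0)^2)$. By Lemma \ref{LemCas}, so is $(c_{ty}(\beta)-1)v(t)$, whence $v(t_0)=0$. Thus the second step of the Jantzen filtration at $t_0$ vanishes in degree $\beta$, while the first does not. It follows that $n_\beta(ty)>0$ for $t_0<t<1$.

It remains to see that the negative directions survive at $t=1$. Let $Z$ be the monoid of all $\gamma$ with $W\gamma\subseteq Q^+$. It contains the positive imaginary roots. We have $(\gamma,\gamma')\leq0$ on $Z$, as one sees by moving $\gamma$ to minimal height in its orbit. By Proposition \ref{PropRules}(1) and (2), each series $D_+(y(\epsilon,\Lambda'))$ involves only terms $e^{-\gamma}$ with $\gamma\in Z$.

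Consider \eqref{EqWall} for $t\uparrow1$. With the upper sign it gives
\[
1=D_+(y)+\sum_\gamma(a_\gamma+b_\gamma)e^{-\gamma}D_+(y_\gamma).
\]
By induction on the height, $a_\gamma+b_\gamma\neq0$ forces $\gamma\in Z$. For such $\gamma$, and for positive imaginary roots $\beta'$ of height less than $h$, we then have
\[
c_{y_\gamma}(\beta')=c_y(\beta')q^{-2(\gamma,\beta')}\leq1.
\]
So $S_{y_\gamma}\geq0$ in heights less than $h$, by $(*)$. Taking the difference of the two versions of \eqref{EqWall} gives, in any degree $\nu$,
\[
\lim_{t\uparrow1}n_\nu(ty)=n_\nu(y)+\sum_\gamma\bigl(a_\gamma n_{\nu-\gamma}(y_\gamma)+b_\gamma p_{\nu-\gamma}(y_\gamma)\bigr).
\]
For $\hgt\nu<h$ the left side vanishes, so $b_\gamma=0$ when $\hgt\gamma<h$. For $\nu=\beta$, the term $\gamma=\beta$ is absent because $c_y(\beta)\neq1$. The whole sum then vanishes, and $n_\beta(y)>0$.
\end{proof}

\subsection{Proofs of the main results}\label{SecProofs}

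We again allow $\epsilon\in\{-1,0,1\}^I$.

\begin{Theorem}\label{TheoMain}
The module $L^\epsilon(\lambda)$ is unitarizable if and only if \textup{(R)} and \textup{(I)} hold.
\end{Theorem}

\begin{proof}
Let $I'=\{i\mid\epsilon_i\neq0\}$. By Proposition \ref{PropSupp}, the series $D_\pm(y)$ involve only degrees supported on $I'$. They therefore coincide with the corresponding series for $A_{I'}$. By \eqref{EqDen}, unitarity is equivalent to $D_+(y)=D_-(y)$. As compact roots are also supported on $I'$, we may assume that $I'=I$. The form $S_y$ is a tensor product over the components of $A$, so we may assume as well that $A$ is indecomposable.

If no real root is compact, the theorem is Proposition \ref{PropExc}. Otherwise, unitarity implies (R) by Proposition \ref{PropNec}, and (R) implies (I) by Proposition \ref{PropTits}. Conversely, if (R) holds, Proposition \ref{PropTits} connects $(\epsilon,\Lambda)$ by moves to a dominant adapted pair. That pair is unitary by Theorem \ref{TheoDom}, and hence so is $(\epsilon,\Lambda)$.
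\end{proof}

Together with Proposition \ref{PropTits}, this proves Theorem \ref{TheoA}.

\begin{proof}[Proof of Theorem \ref{TheoB}]
A vector in the Tits cone is negative on only finitely many positive roots. As in the proof of Proposition \ref{PropTits}, moves make $\Lambda$ dominant. For a dominant vector in the interior of the cone, $A_J$ is empty or of finite type \cite[Proposition 3.12]{Kac90}, so \eqref{EqNum} holds. By Proposition \ref{PropRules}(2), that formula is preserved by moves. Now multiply it by $e^{-\rho}\chi_+(0)$ and use \eqref{EqDen}.
\end{proof}

We close with a complete reducibility theorem. The formulas $K_\omega\mapsto K_\omega\otimes K_\omega$ and
\[
E_i\mapsto E_i\otimes K_{-\alpha_i/2}+K_{\alpha_i/2}\otimes E_i
\]
define a $*$-homomorphism $U_q^\epsilon(\mfg)\to U_q^1(\mfg)\otimes U_q^\epsilon(\mfg)$.

\begin{Cor}
Let $\nu$ be dominant integral, and let $\lambda$ satisfy \textup{(R)} and \textup{(I)}. Then $L^1(\nu)\otimes L^\epsilon(\lambda)$ is a direct sum of modules $L^\epsilon(\lambda')$, with each $\lambda'$ satisfying \textup{(R)} and \textup{(I)}.
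\end{Cor}

\begin{proof}
By Theorem \ref{TheoMain}, the tensor product has an invariant inner product. Its weight spaces are finite-dimensional and its weights lie in $\nu+\lambda-Q^+$. It is thus an orthogonal sum of unitarizable simple highest weight modules, to which Theorem \ref{TheoMain} applies again.
\end{proof}

\begin{thebibliography}{DCMa20}

\bibitem[DC13]{DC13} K. De Commer, \emph{Representation theory of quantized enveloping algebras with interpolating real structure}, SIGMA \textbf{9} (2013), 081.

\bibitem[DCMa20]{DCMa20} K. De Commer and M. Matassa, \emph{Quantum flag manifolds, quantum symmetric spaces and their associated universal K-matrices}, Adv. Math. \textbf{366} (2020), 107029.

\bibitem[DCMo24]{DCMo24} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv preprint (2024).

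\bibitem[Dye90]{Dye90} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

\bibitem[EV02]{EV02} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002), 74--127.

\bibitem[Gar78]{Gar78} H. Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978), 480--551.

\bibitem[JK85]{JK85} H. P. Jakobsen and V. G. Kac, \emph{A new class of unitarizable highest weight representations of infinite-dimensional Lie algebras}, Lecture Notes in Phys. \textbf{226}, Springer, 1985, 1--20.

\bibitem[Jos95]{Jos95} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[Kac90]{Kac90} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KP84]{KP84} V. G. Kac and D. H. Peterson, \emph{Unitary structure in representations of infinite-dimensional Lie algebras and a convexity theorem}, Invent. Math. \textbf{76} (1984), 1--14.

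\bibitem[KW88]{KW88} V. G. Kac and M. Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. U.S.A. \textbf{85} (1988), 4956--4960.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mat00]{Mat00} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem[Vog84]{Vog84} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\bibitem[Wal84]{Wal84} N. R. Wallach, \emph{On the unitarizability of derived functor modules}, Invent. Math. \textbf{78} (1984), 131--141.

\end{thebibliography}

\end{document}
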